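\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf\large Sharp Limits on Cosmic Tau Neutrino Appearance\\
for Any Number of Sterile Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I determine how far averaged oscillations can raise the tau neutrino share of
the flux from a distant source, such as an active galactic nucleus, that emits
only $\nu_e$ and $\nu_\mu$. For $n$ sterile neutrinos and arbitrary unitary
mixing, the largest value of $F_\tau/(F_e+F_\mu)$ at the earth is exactly
$\frac12\max\{1+\sqrt{1+n/2},\,(n+2)/\sqrt{n+1}\}$. For a $1:2:0$ source, tau
neutrinos can outnumber the other active flavours together if and only if
$n\ge9$. For $n=1$ and a single flavour source, I also obtain the whole
attainable region of flavour ratios in closed form.
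\end{abstract}

\section{Introduction}

In this paper I ask how many tau neutrinos oscillations can deliver from Active
Galactic Nuclei (AGN) if neither the mixing matrix nor the number of neutrino
states is taken as known. Athar \cite{athar} found that an intrinsic ratio
$1:2:0$ becomes $1:1:1$ at the earth for each of the three solar solutions then
allowed (see also \cite{LP}). The IceCube best fit is now $0.30:0.37:0.33$, with
large errors \cite{IC}. New terms in the Hamiltonian could, however, make the
mixing at these energies quite different from the laboratory one \cite{NP}.

Limits that follow from unitarity alone were derived for three flavours by Xu,
He and Rodejohann \cite{XHR}, and extended to a convex boundary for any source by
Ahlers, Bustamante and Mu \cite{AMB}. For numerical studies with a sterile
neutrino, see \cite{scans}. The closest work is that of Ahlers, Bustamante and
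Willesen \cite{ABW}. For one sterile neutrino they derived an outer boundary,
still in use \cite{BL}, on which the tau fraction reaches about $0.53$. They left
the minimal boundary open, and took one sterile neutrino as representative of
any number. Here I find the exact maximum of the tau fraction for every number
of sterile neutrinos. It tends to one, so the $3+1$ limit does not carry over.
I also find the exact $3+1$ region for two of the three benchmark sources of
\cite{ABW}.

Section 2 specifies the sources, derives the limits and considers their use at
neutrino telescopes. Section 3 lists the results.

\section{High Energy Neutrinos from AGNs}

\subsection{Production}

The intrinsic $\nu_\tau$ flux is strongly suppressed \cite{athar}. I neglect it,
assume that no sterile neutrinos are emitted, and normalize the intrinsic fluxes
to $F^0_e+F^0_\mu=1$. The parameter
\[
\theta=\sqrt{\min(F^0_e,F^0_\mu)/\max(F^0_e,F^0_\mu)}\in[0,1]
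\]
equals $1/\sqrt2$ for the pion decay chain $1:2:0$. It vanishes for muon damped
($0:1:0$) and neutron decay ($1:0:0$) sources.

\subsection{Propagation}

As in \cite{AMB,ABW}, the neutrinos evolve under a constant Hamiltonian with
distinct eigenvalues, and all oscillation phases average out. With $n$ sterile
states the mixing matrix $U$ is an arbitrary unitary matrix of size $N=3+n$, and
\begin{equation}
P_{\alpha\beta}=\sum_{i=1}^N|U_{\alpha i}|^2|U_{\beta i}|^2,\qquad
F_\beta=\sum_\alpha P_{\alpha\beta}F^0_\alpha .
\end{equation}
A telescope measures the fractions $f_\beta=F_\beta/(F_e+F_\mu+F_\tau)$. I write
$R=F_\tau/(F_e+F_\mu)$, so that $f_\tau=R/(1+R)$.

\subsubsection*{Transition against survival}

In this part $N\ge2$ is arbitrary. Fix a flavour $\alpha$ and put
$x_i=|U_{\alpha i}|^2$ and $s=P_{\alpha\alpha}=\sum_ix_i^2\ge1/N$. Let $u$ be the
row $\alpha$ of $U$, and let $X'$ be the compression of $X={\rm diag}(x_i)$ to
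the subspace $u^\perp$. The other rows form an arbitrary orthonormal basis of
$u^\perp$, and the $P_{\alpha\beta}$ with $\beta\ne\alpha$ are the diagonal
entries of $X'$ in that basis. With $p(\zeta)=\prod_i(\zeta-x_i)$, Cramer's rule
gives
\begin{equation}\label{char}
\det(\zeta-X')=p(\zeta)\sum_i\frac{x_i}{\zeta-x_i}=\zeta p'(\zeta)-Np(\zeta).
\end{equation}
Call its roots $\lambda_1\ge\dots\ge\lambda_{N-1}$ the eigenvalues of $x$. Their
sum is $1-s$. I use two standard facts \cite{HJ}.
\begin{itemize}
\item Interlacing: if $x_1\ge\dots\ge x_N$, then $x_i\ge\lambda_i\ge x_{i+1}$.
\item The Schur--Horn theorem: for given $x$, the attainable vectors
$(P_{\alpha\beta})_{\beta\ne\alpha}$ are exactly the convex combinations of the
permutations of $(\lambda_1,\dots,\lambda_{N-1})$.
\end{itemize}
Thus the largest transition probability for given $x$ is $\lambda_1$.

Put $v=\sqrt{s-1/N}$, $c_N=\sqrt{(N-2)/(2N)}$ and $d_N=(N-2)/\sqrt{N(N-1)}$,
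and define
\begin{align}
\Lambda_N(s)&=\frac1N+\max\{c_Nv,\;d_Nv-v^2\},\\
r_N&=\frac12\max\Big\{1+\sqrt{N/2},\;\frac{N}{\sqrt{N-1}}\Big\}.\label{rN}
\end{align}
Note that $d_N^2\le2c_N^2$. The second branch of $\Lambda_N$ exceeds the first
only for $v<d_N-c_N\le d_N/2$, where it is increasing. Hence $\Lambda_N$ is
nondecreasing.

\begin{theorem}
For $\beta\ne\alpha$ one has $P_{\alpha\beta}\le\Lambda_N(P_{\alpha\alpha})$,
and equality is attained for every $P_{\alpha\alpha}\in[1/N,1/2]$. Moreover,
\begin{equation}\label{lin}
\Lambda_N(s)\le r_Ns,\qquad \Lambda_N(s)\le s+\frac{N-2}{8N},
\end{equation}
and both resulting bounds on $P_{\alpha\beta}$ are attained.
\end{theorem}

For $P_{\alpha\alpha}\ge1/2$ the trivial limit $1-P_{\alpha\alpha}$ is reached by
two flavour mixing. For $N=3$ the constant in (\ref{lin}) is the $1/24$ of
\cite{XHR}. The first step of the proof is a known device for real rooted
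polynomials, used by Riener to prove Timofte's degree principle and developed by
Riener and Schabert \cite{riener}. It applies here because (\ref{char}) is
linear in $p$.

\begin{proof}
Fix $\lambda=\lambda_1(x)$. Let $\cal C$ be the set of monic polynomials $p$ of
degree $N$ that have real roots of sum one and satisfy
$\lambda p'(\lambda)=Np(\lambda)$. Negative roots are allowed. On $\cal C$ the sum
$s$ of the squared roots is an affine function of the coefficients, with compact
sublevel sets. Among its minimizers choose $p$ whose coefficient vector has the
largest Euclidean norm.

Suppose that $p=q\tilde p$, where $q$ is a monic cubic with three distinct roots.
For a real polynomial $\ell$ of degree at most one and small $\epsilon$, the
polynomials $(q\pm\epsilon\ell)\tilde p$ are monic, with real roots of sum one.
The condition at $\lambda$ is one homogeneous linear equation for the two
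coefficients of $\ell$, so it has a solution $\ell\ne0$. Then $p$ is the midpoint
of two distinct members of $\cal C$. Both are minimizers, since $s$ is affine,
and one of them has a larger norm than $p$. This is a contradiction.

So $p$ has $j$ roots $a=1/N+\delta$ and $N-j$ roots $b=1/N-j\delta/(N-j)$, for
some real $\delta$ and $1\le j\le N-1$. For these roots $v^2=jN\delta^2/(N-j)$ and
\begin{equation}\label{two}
\zeta p'-Np=(\zeta-a)^{j-1}(\zeta-b)^{N-j-1}(\zeta-Nab).
\end{equation}
If $\lambda=a$ with $j\ge2$, then $|\lambda-1/N|=v\sqrt{(N-j)/(jN)}\le c_Nv$. The
case $\lambda=b$ with $N-j\ge2$ is the same. Otherwise
\[
\lambda=Nab=\frac1N\pm\frac{(N-2j)\,v}{\sqrt{Nj(N-j)}}-v^2
\le\frac1N+d_Nv-v^2 .
\]
Thus $\lambda\le\Lambda_N(s_{\min})$, and by monotonicity
\begin{equation}\label{top}
\lambda_1(x)\le\Lambda_N\Big(\sum_ix_i^2\Big).
\end{equation}
By (\ref{two}), the two branches of $\Lambda_N$ are eigenvalues of
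\begin{equation}\label{AB}
x^A=(a,a,b,\dots,b),\qquad x^B=(a,b,\dots,b),\qquad a\ge b .
\end{equation}
Here $x^A$ has nonnegative entries for every $s\le1/2$, and $x^B$ for every
$s\le1$. This gives the equality cases.

With $v=\tan\phi/\sqrt N$, the two branches of $\Lambda_N(s)/s$ are
\[
\cos^2\phi+\tfrac12c_N\sqrt N\sin2\phi,\qquad
\cos2\phi+\tfrac12d_N\sqrt N\sin2\phi .
\]
Their maxima are the two values in (\ref{rN}). They are reached by $x^A$ with
$a=1/\sqrt{2N}$ and by $x^B$ with $a=1/(1+\sqrt{N-1})$. Finally,
$\Lambda_N(s)-s\le\max\{c_N^2/4,d_N^2/8\}=(N-2)/(8N)$, with equality for $x^A$ at
$v=c_N/2$.
\end{proof}

\subsubsection*{The largest tau fraction}

\begin{theorem}
For every $n\ge0$, every source without $\nu_\tau$ and every $U$,
\begin{equation}\label{main}
F_\tau\le r_{n+2}\,(F_e+F_\mu),\qquad
F_\tau-F_e-F_\mu\le\frac{n}{8(n+2)} .
\end{equation}
Each bound is attained by a pure $\nu_\mu$ source and by a pure $\nu_e$ source.
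\end{theorem}

\begin{proof}
Both inequalities are linear in $F^0$ and symmetric under
$e\leftrightarrow\mu$, so it suffices to treat a pure $\nu_\mu$ source. Order
$x_i=|U_{\mu i}|^2$ decreasingly, and merge the two smallest entries:
\[
x'=(x_1,\dots,x_{N-2},\,x_{N-1}+x_N).
\]
Since $x_{N-1}\le1/2$ and $P_{\mu e}\ge x_N$, the sum of squares of $x'$ obeys
\[
s'=s+2x_{N-1}x_N\le P_{\mu\mu}+P_{\mu e}.
\]

I claim that $\lambda_1(x')\ge\lambda$, where $\lambda=\lambda_1(x)$. If two
entries of $x'$ are at least $\lambda$, this follows from interlacing. Otherwise
all entries of $x$ and $x'$ except $x_1$ lie below $\lambda$. A simple positive
root of $p$ is not a root of (\ref{char}), so $x_1>\lambda$ and
$\sum_ix_i/(\lambda-x_i)=0$. The function $y/(\lambda-y)$ is convex on
$[0,\lambda)$ and vanishes at $y=0$, so merging two entries cannot lower this
sum. Hence $\sum_ix'_i/(\zeta-x'_i)$ is nonnegative at $\zeta=\lambda$. It tends
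to $-\infty$ as $\zeta\uparrow x_1$, and so has a zero in $[\lambda,x_1)$. This
proves the claim.

Applying (\ref{top}) to $x'$ now gives
\[
P_{\mu\tau}\le\lambda_1(x')\le\Lambda_{N-1}(s')
\le\Lambda_{N-1}(P_{\mu\mu}+P_{\mu e}),
\]
and (\ref{lin}) yields (\ref{main}). For equality, leave $\nu_e$ unmixed and use
the extremal mixing of Theorem 1 among the other $n+2$ states.
\end{proof}

The largest tau fraction is therefore $\tau_n=r_{n+2}/(1+r_{n+2})$. In particular,
\[
\tau_0=\tfrac12,\qquad \tau_1=\frac{3+2\sqrt6}{15}\simeq0.5266,\qquad
\tau_n=1-\frac2{\sqrt n}+O(1/n).
\]
The extremal pattern is $x^A$ for $n\le5$ and changes to $x^B$ for $n\ge6$. The
four compositions $(1,0,0)$, $(0,1,0)$, $(0,1-\tau_n,\tau_n)$ and
$(1-\tau_n,0,\tau_n)$ are all attained. So the convex hull of all attainable
compositions is exactly the part $f_\tau\le\tau_n$ of the flavour triangle, and
no further linear limit on the fractions holds for all these sources.

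\subsubsection*{A source of known composition}

\begin{theorem}
For a source with parameter $\theta$, and $N=3+n$,
\begin{equation}\label{known}
R\le\frac1{1+\theta}\,
\min\Big\{r_N,\;\frac{\sqrt{N+2+4\theta+2\theta^2}-\theta}{2}\Big\}.
\end{equation}
For fixed $\theta>0$ and large $N$,
\begin{equation}\label{asym}
\max_UR=\frac{\sqrt N-\theta}{2(1+\theta)}+O(N^{-1/2}).
\end{equation}
For the $1:2:0$ source, $f_\tau>1/2$ is possible if and only if $n\ge9$.
\end{theorem}

\begin{proof}
By symmetry take $F^0_e=\theta^2F^0_\mu$. Let $x_i,y_i,z_i$ be the squared moduli
in the rows $\mu,\tau,e$, and put $g_i=x_i+\theta z_i$, so that
$\sum_ig_i=1+\theta$. One has $x_i+\theta^2z_i\le g_i$ and
\[
(x_i+\theta^2z_i)(x_i+z_i)=g_i^2+(1-\theta)^2x_iz_i .
\]
Hence $R\le\sum_ig_iy_i/\sum_ig_i^2$.

By unitarity the vectors
$U^*_{\tau i}(U_{\mu i},\sqrt\theta\,U_{ei})\in\mathbb C^2$ add up to zero. None
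of their lengths $\sqrt{g_iy_i}$ can then exceed the sum of the others, so these
lengths are the sides of a closed plane polygon. That is, for suitable phases the
vectors with components $\sqrt{g_i/(1+\theta)}$ and $e^{i\phi_i}\sqrt{y_i}$ are
orthonormal. Theorem 1 applied to this pair gives $R\le r_N/(1+\theta)$.

For the other bound, order the $g_i$ decreasingly. Since $y_1\le1-g_1$,
\[
\sum_ig_iy_i\le g_2+(g_1-g_2)y_1\le g_1(1-g_1+g_2)
=\frac{g_1\,(w\cdot g)}{1+\theta},
\]
where $w=(-\theta,2+\theta,1,\dots,1)$. The quadratic form $g_1(w\cdot g)$ has
largest eigenvalue $(w_1+|w|)/2$. This proves (\ref{known}).

For lower bounds take $U$ block diagonal. Spread $\nu_e$ evenly over a block of
$m$ states. Put $\nu_\mu$ and $\nu_\tau$ in a block of $M=N-m$ states, with
$P_{\mu\tau}=\lambda_1(x)$. Then
\begin{equation}\label{block}
R=\frac{\lambda_1(x)}{s+\theta^2/m}.
\end{equation}
Choose $m=\theta N/(1+\theta)+O(1)$, and $x=x^B$ with $a=(1+\theta)/\sqrt N$. The
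numerator is at least $a(1-a)$, and the denominator is
$2a^2[1-N^{-1/2}+O(1/N)]$. Together with (\ref{known}) this gives (\ref{asym}).

For $\theta=1/\sqrt2$, the second bound in (\ref{known}) is below one when
$N<11/2+4\sqrt2\simeq11.16$, that is for $n\le8$. For $n=9$ take $m=7$ and
$x=(\frac13,\frac13,\frac19,\frac19,\frac19)$. Then $\lambda_1=1/3$, $s=7/27$,
and (\ref{block}) gives $R=126/125$. Further sterile states can be left unmixed.
\end{proof}

The bound is close to optimal already for small $n$. For the $1:2:0$ source,
Eq.~(\ref{block}) with $M=2$ and $x=(\frac12,\frac12)$ gives
$f_\tau=(n+1)/(2n+3)$. This example and the one above compare with
(\ref{known}) as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $n=2$ & $n=3$ & $n=9$\\ \hline
any source, maximum $\tau_n$ & 0.547 & 0.563 & 0.635\\
$1:2:0$, upper bound on $f_\tau$ & 0.4306 & 0.4446 & 0.5073\\
$1:2:0$, attained $f_\tau$ & 0.4285 & 0.4444 & 0.5019
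\end{tabular}
\end{center}
For this source and $n\le1$, I claim no improvement on \cite{XHR,AMB,ABW}.

\subsubsection*{The exact region for one sterile neutrino}

Let $t_1=2\sin(\pi/18)\simeq0.347$ be the root of $t^3-3t+1$ in $(0,1)$. Define
two functions on $[0,1]$ by
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
piece & range of $t$ & $H(t)$ & $a(t)$\\ \hline
I & $[0,t_1]\cup[2/3,1]$ & $H_0(t)$ & $\sqrt{(2-t)/12}$\\
II & $[t_1,\sqrt2-1]$ & $(1+t^2)/(1+t)$ & $1/(2+2t)$\\
III & $[\sqrt2-1,2-\sqrt2]$ & $2\sqrt2-2$ & $1/\sqrt8$\\
IV & $[2-\sqrt2,2/3]$ & $2/(2-t)-t$ & $(2-t)/4$
\end{tabular}
\end{center}
where
\[
H_0(t)=\frac{4\sqrt3}{\sqrt{2-t}}-3-t-\frac2{2-t}.
\]
Both are continuous. For $0\le Y\le Z$ put $G(Y,Z)=G(Z,Y)=Z\,H(Y/Z)$, with
$G(0,0)=0$.

\begin{theorem}
For $n=1$ and a pure $\nu_\mu$ source, a composition $(f_e,f_\mu,f_\tau)$ is
attainable if and only if $f_\mu\ge G(f_e,f_\tau)$. For a pure $\nu_e$ source,
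exchange $e$ and $\mu$.
\end{theorem}

\begin{proof}
Write $b=1/2-a$ and introduce
\[
h_t(a)=\frac1a+\frac{12a}{2-t}-3-t-\frac2{2-t},\qquad k(a)=4a-2+\frac1{2a},
\]
which satisfy
\begin{equation}\label{diff}
h_t(a)-k(a)=\frac{(at-b)(t-4b)}{a(2-t)} .
\end{equation}
Both are convex in $a>0$. The minimum of $h_t$ is $H_0(t)$, at
$a_*=\sqrt{(2-t)/12}$. The minimum of $k$ is at $1/\sqrt8$. One has
$H(t)=h_t(a(t))$ on I, II, IV, and $H(t)=k(a(t))$ on II, III, IV. Note also that
\begin{equation}\label{order}
a_*\le\frac1{2+2t}\iff t\le t_1,\qquad
a_*\ge\frac{2-t}4\iff t\ge\frac23 .
\end{equation}

\emph{Convexity of $G$.} Each piece of $H$ is convex; in particular
$H_0''=(3\sqrt{6-3t}-4)/(2-t)^3>0$. The slopes agree at the ends of III, where
they vanish. They also agree at $t_1$ and $2/3$: the formulas of II and IV are
values of $h_t$ for all $t$, so they lie above $H_0$ and touch it there. Thus $H$
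is convex, and so is $G$ on either side of the diagonal. The gradients of $G$
match on the diagonal, because $H(1)=4\sqrt3-6=2H'(1)$. Hence $G$ is convex.

\emph{Necessity.} I must show that $G(P_{\mu e},P_{\mu\tau})\le s$. By convexity
and the Schur--Horn theorem, it suffices to check each pair of eigenvalues. Let
$a=\lambda_1$, which may be assumed positive, and call the other two eigenvalues
$ta$ and $Z$, in either order. Equation~(\ref{char}) expresses the coefficients
of $p$ through the eigenvalues, and interlacing gives $p(a)\le0$. Explicitly,
\[
12\,p(a)/a=12a^3-6a^2+2a(ta+Z)-taZ\le0 .
\]
Since $s=1-a-ta-Z$, this says that $s/a\ge h_t(a)$. On I it follows that
$s/a\ge H(t)$.

On II--IV one has $H\le5/6$, by convexity and the values at $t_1$ and $2/3$. If
$a\le3/10$, then $s\ge1/4$ gives $s/a\ge5/6\ge H(t)$. Now let $a>3/10$. The second
branch of $\Lambda_4$ applies only up to the value $1/\sqrt{12}<3/10$. So
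(\ref{top}) gives $s\ge1/4+4(a-1/4)^2$, which is $s/a\ge k(a)$. There are three
cases, in which I use (\ref{order}).
\begin{itemize}
\item On III, $k(a)\ge H(t)$ for all $a$.
\item On II, $1/\sqrt8\le a(t)\le a_*$. Hence $k(a)\ge H(t)$ for $a\ge a(t)$, and
$h_t(a)\ge H(t)$ for $a\le a(t)$.
\item On IV, $a_*\le a(t)\le1/\sqrt8$. Hence $k(a)\ge H(t)$ for $a\le a(t)$, and
$h_t(a)\ge H(t)$ for $a\ge a(t)$.
\end{itemize}
This proves $G(\lambda_2,\lambda_1)\le s$ and $G(\lambda_3,\lambda_1)\le s$. The
remaining pair $(\lambda_3,\lambda_2)$ lies between $(\lambda_3,\lambda_1)$ and
$(\lambda_3,\lambda_3)$, and
$G(\lambda_3,\lambda_3)\le\lambda_3\le(1-s)/3\le s$.

\emph{The boundary is attained.} Take $a=a(t)$, which exceeds $1/4$, so that
$b/a\le4b$. Put
\[
x(t)=(a,a,b+\gamma,b-\gamma),\qquad 2\gamma^2=a\,[H(t)-k(a)],\qquad\gamma\ge0 .
\]
Then $s=aH(t)$. With $\rho=b^2-\gamma^2$, the polynomial (\ref{char}) is
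\[
(\zeta-a)\,[\zeta^2-(6ab+2\rho)\zeta+4a\rho].
\]
On II--IV, $\gamma=0$, the eigenvalues are $a,4ab,b$, and $b\le ta\le4ab$. On I,
Eq.~(\ref{order}) gives $t\le b/a$ or $t\ge4b$, so $\gamma^2\ge0$ by
(\ref{diff}). There $\rho=at(6b-t)/(4-2t)$. This is nonnegative, since
$6b=3-\sqrt{6-3t}\ge t$, and it makes $ta$ a root of the quadratic factor. In all
cases $x(t)$ is a probability vector for which
$(P_{\mu e},P_{\mu\tau})=(ta,a)$ is attainable, and $G(ta,a)=s$.

\emph{The interior is attained.} Let $\cal Y$ be the set of attainable triples
$(x,P_{\mu e},P_{\mu\tau})$. For fixed $x$ it is convex and contains the point
with both probabilities equal to $(1-s)/3$. So $\cal Y$ contracts onto the simplex
of the $x$, and is contractible. Form a loop in $\cal Y$ as follows. Go from
$x=(1,0,0,0)$ to $x(0)$ within the face $x_4=0$, with probabilities
$(0,\lambda_1)$. Follow $x(t)$ to $t=1$, with probabilities $(ta,a)$. Return along
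the same path with $e$ and $\tau$ exchanged. The continuous map
$(P_{\mu e},P_{\mu\tau})/s$ sends this loop once around the boundary of the convex
set $\{Y,Z\ge0,\ G(Y,Z)\le1\}$. Since the loop is contractible, the map cannot
omit an interior point.
\end{proof}

The region is thus convex, and the condition of Theorem 4 gives the minimal
boundary sought in \cite{ABW} for these sources. It implies, for example, the
sharp limit $f_\mu\ge(3-\sqrt3)/4\simeq0.317$ for a muon damped source.

\subsection{Prospects for detection}

Double shower events \cite{LP,athar} give access to $f_\tau$. The limits
(\ref{main}) are linear in the fluxes. They therefore survive sums over sources,
over energies, and over neutrinos and antineutrinos, even if each contribution
has its own mixing matrix. A small intrinsic tau flux adds at most $F^0_\tau$ to
their right hand sides.

Within this framework a measured tau excess gives a lower limit on the number of
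sterile states. A value $f_\tau>0.55$ requires $n\ge3$, and $f_\tau>0.60$ requires
$n\ge6$. The excess also costs flux. If $T=F_e+F_\mu+F_\tau$ is the part that
arrives in active flavours, the second limit in (\ref{main}) gives
\[
(2f_\tau-1)\,T<1/8\qquad\text{for every }n .
\]
A tau fraction of $3/4$ would thus need a source more than four times as bright
as the active flux suggests. The present measurement,
$f_\tau=0.33^{+0.24}_{-0.25}$ \cite{IC,BL}, is compatible with $n=0$.

For $n\ge1$ the extremal matrices have large active--sterile mixing. As in
\cite{ABW}, they would have to arise from terms in the Hamiltonian that matter
only at high energy. Neutrino decay and conversion in a varying medium are
outside the assumptions made here.

\section{Conclusions}

1. For any number $N$ of states, the largest averaged transition probability at a
given survival probability $s\le1/2$ is $\Lambda_N(s)$.

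2. For sources without tau neutrinos and $n$ sterile states, the largest tau
fraction at the earth is exactly $\tau_n=r_{n+2}/(1+r_{n+2})$. The $3+1$ value
near $0.53$ is $(3+2\sqrt6)/15$, and $\tau_n$ tends to one as $n$ grows.

3. For the $1:2:0$ flux expected from AGNs, tau neutrinos can form a majority of
the active flux if and only if $n\ge9$. For this source the maximum of $R$ is
determined up to $O(n^{-1/2})$, but not exactly at each $n$.

4. For one sterile neutrino and a muon damped source, the attainable compositions
are exactly those with $f_\mu\ge G(f_e,f_\tau)$, and likewise for neutron decay.
The full region for mixed sources, or for $n\ge2$, remains open.

\end{document}
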